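\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Higher differences of Gaussian coefficients]{Higher differences of Gaussian coefficients\\ and a positivity phenomenon of Guo and Krattenthaler}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05A10, 05A16, 05A17, 05A20, 11P82}
\keywords{Gaussian polynomial, finite differences, unimodality, log-concavity, positivity, partition function, saddle-point method}

\begin{abstract}
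By Sylvester's theorem, the first differences of the coefficients of $\qbin{n+k}{k}$ change sign once. We determine asymptotically the order up to which this persists. Let $n\ge k$ with $k$ large, and put
\[
R^*=\frac{\log\binom{n+k}{k}}{2\log n}.
\]
For $r\le(1-\varepsilon)R^*$, the $r$-th differences satisfy Tur\'an's inequality and change sign exactly $r$ times, apart from a specified segment at each end. For $r\ge(1+\varepsilon)R^*$, they alternate in sign from the first term to the middle. No relation between $n$ and $k$ is assumed. We also find the critical order at each individual coefficient; it interpolates between the thresholds of Bateman and Erd\H{o}s and of Odlyzko. Below the same order, every polynomial quotient of a Gaussian polynomial by $r$ $q$-integers has positive, strictly log-concave coefficients.
\end{abstract}

\maketitle

\section{Introduction}

For $1\le k\le n$, write
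\[
G(q)=\qbin{n+k}{k}=\prod_{j=1}^k\frac{1-q^{n+j}}{1-q^j}=\sum_t g(t)q^t,\qquad B=G(1)=\binom{n+k}{k},
\]
so that $g(t)$ counts the partitions of $t$ in a $k\times n$ box. With $\Delta g(t)=g(t)-g(t-1)$ we have
\begin{equation}\label{eq:sym}
\sum_t\Delta^rg(t)q^t=(1-q)^rG(q),\qquad \Delta^rg(kn+r-t)=(-1)^r\Delta^rg(t).
\end{equation}
Sylvester \cite{Sy} proved that $\Delta g(t)\ge0$ for $t\le kn/2$. By an argument of Andrews (see \cite[Lemma 5.1]{GK}), it follows that a polynomial quotient of $G$ by one $q$-integer $[a]_q=(1-q^a)/(1-q)$ has non-negative coefficients.

Division by $r$ $q$-integers involves $\Delta^rg$ instead, and much less is known. Guo and Krattenthaler \cite[Conjecture 7.4]{GK} conjectured that, for $5\mid m$, the polynomial $\qbin{6m}{m}/([2m-1]_q[3m-1]_q)$ has just two negative coefficients. Mirzavaziri and Yaqubi \cite{MY} proved this for $m\le300$ and for $m\ge10^{30}$. They traced the two exceptions to the second differences of the partition function $p(t)$, and they observed that $\Delta^2g$ changes sign before the middle.

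This raises a general question. Up to which order do the differences of $g$ behave like the derivatives of a bell-shaped curve, and up to which order can $G$ be divided without losing positivity? For $4\le t\le kn/2$ put
\[
L(t)=\max\bigl(\sqrt t,\ t/k\bigr),\qquad R(t)=\frac{\log g(t)}{2\log L(t)}.
\]
For $t>kn/2$, let $L(t)$ and $R(t)$ keep their values at $\lfloor kn/2\rfloor$. Our main result is that $R(t)$ is the critical order at $t$.

\begin{theorem}\label{thm:main}
For $0<\varepsilon<\frac12$ there is a constant $C_\varepsilon$ with the following property. Let $n\ge k\ge C_\varepsilon$, $r\ge0$ and $C_\varepsilon\le t\le(kn+r)/2$.
\begin{enumerate}
\item[(i)] If $r\le(1-\varepsilon)R(t)$, then
\begin{equation}\label{eq:turan}
\bigl(\Delta^rg(t)\bigr)^2>\Delta^rg(t-1)\,\Delta^rg(t+1).
\end{equation}
If in addition $t\le kn/2$ and $g(t)\le B^{1-\varepsilon}$, then $\Delta^rg(t)>0$.
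\item[(ii)] If $r\ge(1+\varepsilon)R(t)$, then $(-1)^t\Delta^rg(t)>0$, except for the zero forced by \eqref{eq:sym} when $r$ is odd and $t=(kn+r)/2$.
\end{enumerate}
\end{theorem}

The middle coefficient of $G$ lies between $B/(kn+1)$ and $B$. Hence $R(\lfloor kn/2\rfloor)$ is asymptotic to $R^*=\log B/(2\log n)$ as $k\to\infty$, uniformly in $n\ge k$. This gives a higher-order form of Sylvester's theorem with a sharp range.

\begin{theorem}\label{thm:bell}
For $0<\varepsilon<\frac12$ there is a constant $C_\varepsilon$ such that the following holds for $n\ge k\ge C_\varepsilon$.
\begin{enumerate}
\item[(i)] Let $r\le(1-\varepsilon)R^*$, and let $t_0$ be the least $t\ge C_\varepsilon$ with $r\le(1-\varepsilon/2)R(t)$. Then $\Delta^rg$ changes sign exactly $r$ times on $[t_0,\,kn+r-t_0]$.
\item[(ii)] If $r\ge(1+\varepsilon)R^*$, then $(-1)^t\Delta^rg(t)>0$ for all $0\le t<(kn+r)/2$.
\end{enumerate}
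\end{theorem}

Zeros are ignored in counting sign changes. For bounded $r$, the number $t_0$ is bounded. For a square box $R^*\sim k\log2/\log k$, and for $n=k^\theta$ with $\theta>1$ we have $R^*\sim(1-1/\theta)k/2$. The same order works for quotients.

\begin{theorem}\label{thm:quot}
For $0<\varepsilon<\frac12$ there is a constant $C_\varepsilon$ with the following property. Let $n\ge k\ge C_\varepsilon$ and $a_1,\dots,a_r\ge2$, and suppose that
\[
P(q)=\frac{1}{[a_1]_q\cdots[a_r]_q}\qbin{n+k}{k}=\sum_{t=0}^DP_tq^t
\]
is a polynomial, of degree $D$. If $C_\varepsilon\le t\le D/2$ and $r\le(1-\varepsilon)R(t)$, then $P_t>0$ and $P_t^2>P_{t-1}P_{t+1}$.
\end{theorem}

The case $r=2$ gives the Guo--Krattenthaler sign pattern for all large boxes, and the case $r=1$ proves the almost-unimodality conjecture \cite[Conjecture 4.5]{MY} for all large $m$; see Corollary~\ref{cor:GK}. We do not compute the constants $C_\varepsilon$, so we do not close the finite range left open in \cite{MY}.

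Two limiting cases of the threshold are classical. For partitions into parts at most $k$, the theorem of Bateman and Erd\H{o}s \cite{BE} shows that the $r$-th differences are eventually positive exactly when $r<k/2$. This matches $R(t)\approx k/2$ for very large $n$ and $t$. For $t\le k$ we have $g(t)=p(t)$, and here Odlyzko proved the following, in answer to a question of Good. We use it to start one induction.

\begin{theorem}[{Odlyzko \cite{Od}}]\label{thm:odlyzko}
For every sufficiently large $r$ there is $n_0(r)$ such that $(-1)^t\Delta^rp(t)>0$ for $0\le t<n_0(r)$ and $\Delta^rp(t)\ge0$ for $t\ge n_0(r)$. Moreover, $n_0(r)\sim6\pi^{-2}r^2\log^2r$.
\end{theorem}

Inside a box, Pak and Panova \cite{PP} proved strict unimodality. For boxes of bounded aspect ratio, Melczer, Panova and Pemantle \cite{MPP} found asymptotics for $g$ and $\Delta g$, and Ono \cite{On} proved Tur\'an inequalities of each fixed degree in a central window. Positivity of quotients has recently been obtained from complete intersections \cite{GLY,YZ}. That method makes all coefficients non-negative, so it does not apply directly to the polynomials of Theorem~\ref{thm:quot}, for which $P_1=1-r$.

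Our proofs use the saddle-point method. As in \cite{Od}, the threshold comes from a competition between $q=1$ and $q=-1$. The first point contributes roughly $g(t)L(t)^{-r}$ to $\Delta^rg(t)$, and the second roughly $g(t)^{1/2}$. Sections~\ref{sec:regimes} and~\ref{sec:minor} give the estimates for $G$, uniformly in the box. Section~\ref{sec:saddle} shows that \eqref{eq:turan} survives when the real saddle point splits into two complex ones. The theorems are proved in Sections~\ref{sec:below}--\ref{sec:quot}. Throughout, $c$ and $C$ denote positive constants which may change from line to line.

\section{Two regimes and their limiting phases}\label{sec:regimes}

If Theorem~\ref{thm:main} or~\ref{thm:quot} failed, there would be a sequence of counterexamples with $k\to\infty$ and $t\to\infty$. We therefore work along such a sequence of parameters, and we pass to subsequences freely. All limits refer to this sequence, and constants may depend on it.

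Put $\bar t=\min(t,\lfloor kn/2\rfloor)$, $L=L(t)$ and $\omega=\bar t/L=\min(\sqrt{\bar t},k)$. Then $\omega\le L\le n$ and $\omega\to\infty$. We may assume that
\[
k/L\to\kappa\in[0,\infty],\qquad n/L\to\lambda\in[1,\infty].
\]
There are two regimes:
\[
\text{(I)}\ \ \kappa>0\ \ (\text{so }\omega\asymp L\asymp\sqrt{\bar t}\,),\qquad\qquad
\text{(II)}\ \ \kappa=0\ \ (\text{so }\omega=k,\ \bar t=kL,\ \lambda\ge2).
\]
Let $K(z)=\log G(e^{-z})$, which is analytic for $\re z>0$ and for $|z|<\pi/n$. Let $\Omega$ be the half-plane $\re\zeta>0$, enlarged by the disc $|\zeta|<1/\lambda$ if $\lambda<\infty$. On $\Omega$ define
\[
\text{(I)}\ \ f(\zeta)=\frac1{\min(1,\kappa)}\int_0^\kappa\log\frac{1-e^{-(\lambda+v)\zeta}}{1-e^{-v\zeta}}\,dv,\qquad
\text{(II)}\ \ f(\zeta)=\log\frac{1-e^{-\lambda\zeta}}{\zeta},
\]
where exponentials containing $\lambda$ are $0$ if $\lambda=\infty$. Finally, let
\[
E=\min_{s\ge0}\bigl(K(s)+\bar ts\bigr),\qquad\text{so that}\qquad\log g(\bar t)\le E.
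\]

\begin{lemma}\label{lem:limit}
Locally uniformly on $\Omega$, we have $\omega^{-1}\bigl(K(\zeta/L)-K(1/L)\bigr)\to f(\zeta)-f(1)$. On $\Omega\cap\RR$ we have $f''>0$, and there is a unique $\zeta_0\ge0$ in $\Omega$ with $f'(\zeta_0)=-1$. If $\zeta_0=0$, then $\lambda<\infty$ and $\bar t\sim kn/2$. Moreover, $E=K(\zeta_0/L)+\omega\zeta_0+o(\omega)$, and
\[
E\asymp\omega\ \text{ in regime (I)},\qquad E=k\log(L/k)+O(k)\ \text{ in regime (II)}.
\]
\end{lemma}

\begin{proof}
In regime (I), $K(\zeta/L)/L$ is a Riemann sum for the integral. The integrand has a logarithmic singularity at $v=0$, and it decays exponentially when $\kappa=\infty$. Since $\omega/L\to\min(1,\kappa)$, we get $K(\zeta/L)/\omega\to f(\zeta)$, and this limit is positive for real $\zeta$. In regime (II),
\begin{equation}\label{eq:factor}
\frac jL\cdot\frac{1-e^{-(n+j)\zeta/L}}{1-e^{-j\zeta/L}}\longrightarrow\frac{1-e^{-\lambda\zeta}}{\zeta}=\int_0^\lambda e^{-v\zeta}\,dv
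\end{equation}
uniformly in $j\le k$. This holds locally uniformly on $\Omega$, and on all of $\CC$ if $\lambda<\infty$. It gives the stated limit and $K(1/L)=k\log(L/k)+O(k)$.

For real $\zeta\ne0$, the quantity $\zeta^2\partial_\zeta^2\log(1-e^{-v\zeta})=-(v\zeta/2)^2/\sinh^2(v\zeta/2)$ increases strictly with $v$ from the value $-1$. Hence $f''(\zeta)>0$, and Taylor expansion gives $f''(0)>0$ when $\lambda<\infty$. Also $f'(\zeta)\to0$ as $\zeta\to\infty$. If $\lambda=\infty$, then $f'(0+)=-\infty$. If $\lambda<\infty$, then $f'(0)=-\lim kn/(2\bar t)\le-1$. The assertions about $\zeta_0$ follow, and those about $E$ follow from the convexity of $K$.
\end{proof}

In particular, $\log L=o(E)$ in both regimes, and
\begin{equation}\label{eq:Rbound}
R(t)=O(\omega/\log L)\ \text{ in regime (I)},\qquad R(t)\le(\tfrac12+o(1))k\ \text{ in regime (II)}.
\end{equation}

\section{The minor arcs}\label{sec:minor}

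With $N=n+k$, the $q$-binomial theorem and Cauchy's inequality give, for every $w_0>0$,
\begin{equation}\label{eq:cauchy}
|q|^{\binom k2}|G(q)|\le w_0^{-k}\max_{|w|=w_0}\prod_{j=0}^{N-1}|1+wq^j|.
\end{equation}

\subsection{Wide boxes}

\begin{lemma}\label{lem:wide}
In regime (II), let $z=s+iy$, where $s\ge0$ and $Ls$ tends to a point of $\Omega$. For $|y|\le1/k$,
\[
|G(e^{-z})|\le C^k\Bigl(\frac{L/k}{1+L|z|}\Bigr)^{k},\qquad
|G(-e^{-z})|\le C^k\Bigl(\frac{L/k}{1+L|z|}\Bigr)^{\lfloor k/2\rfloor}.
\]
For $1/k\le|y|\le\pi-1/k$, we have $|G(e^{-z})|\le C^k(L/k)^{k/3}$.
\end{lemma}

\begin{proof}
Let $|y|\le1/k$, $j\le k$ and $n<b\le2n$. Then $|1-e^{-jz}|\ge cj|z|$ and $|1-e^{-bz}|\le2\min(1,n|z|)$. Either $n=O(L)$ or $L|z|\ge c$, so
\[
\Bigl|\frac{1-e^{-bz}}{1-e^{-jz}}\Bigr|\le\frac{CL/j}{1+L|z|}.
\]
This proves the first bound. For the second, match each even $j$ with its own even $b$. The remaining numerator factors have modulus at most $2$, and $|1+e^{-jz}|\ge1$ for odd $j$.

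For the third bound, use \eqref{eq:cauchy} with $q=e^{-z}$ and $w_0=(k/L)^{1/3}$. For $|\alpha|\le\frac12$ we have $\log|1+\alpha|\le\re(\alpha-\alpha^2/2)+|\alpha|^3$. The geometric sums $\sum_{j<N}q^j$ and $\sum_{j<N}q^{2j}$ are $O(k)$, and $\sum_{j<N}|q|^{3j}=O(L)$. So the product is at most $C^k$, and so is $|q|^{-\binom k2}$.
\end{proof}

\subsection{A probabilistic representation}
In regime (I) a factor $C^\omega$ cannot be neglected. We interpret the product in \eqref{eq:cauchy} through independent Bernoulli variables, as in \cite[Section 5]{MY}, and we compare different radii.

\begin{lemma}\label{lem:balanced}
In regime (I), let $s\ge0$, with $Ls$ tending to a point of $\Omega$, and fix $\delta>0$. Uniformly for $1\le\gamma\le2$ and $|y|\le\pi$, we have
\[
\log\bigl|G(e^{-s/\gamma-iy})\bigr|\le K(s)/\gamma-cL
\]
in each of the following cases:
\begin{enumerate}
\item[(a)] $\gamma=1$ and $L|y|\ge\delta$;
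\item[(b)] $L|y|\ge\log L$ and $L(\pi-|y|)\ge\delta$.
\end{enumerate}
If we assume only $L|y|\ge\log L$, the inequality holds with $o(L)$ in place of $-cL$.
\end{lemma}

\begin{proof}
Choose $\beta_j=\beta_0e^{-sj}>0$ $(0\le j<N)$ with $\sum_j\beta_j/(1+\beta_j)=k$. Each unit interval contains $O(L)$ of the numbers $\log\beta_j$. There is also a run of at least $cL$ consecutive indices on which $c\le\beta_j\le C$. Indeed, if $\lambda<\infty$, then all $\beta_j$ are comparable and $c\le k/N\le\frac12$. If $\lambda=\infty$, then $s\asymp1/L$, we have $\beta_0\ge c$ because $k\le\sum\beta_j\le CL\beta_0$, and we have $\beta_{N-1}\le1$ because $k\le N/2$.

A sum of independent Bernoulli variables with means $\beta_j/(1+\beta_j)$ has mean $k$ and variance $O(L)$. An integer mean of such a sum is a mode \cite{Da}. By Chebyshev's inequality, the value $k$ therefore has probability at least $c/\sqrt L$. This probability equals $\beta_0^ke^{-s\binom k2}G(e^{-s})/\prod_j(1+\beta_j)$. Apply \eqref{eq:cauchy} with $q=e^{-s/\gamma-iy}$ and $w_0=\beta_0^{1/\gamma}$. For the maximising $w$ and $\alpha_j=wq^j$, we obtain
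\[
\log|G(q)|-\frac{K(s)}\gamma\le\sum_jU_\gamma(\alpha_j)+O(\log L),\qquad
U_\gamma(\alpha)=\log|1+\alpha|-\frac{\log(1+|\alpha|^\gamma)}\gamma.
\]

To prove uniformity, let $\gamma$ and $y$ vary arbitrarily along the sequence. We may assume that they converge, and that the measures $L^{-1}\sum_j\delta_{\alpha_j}$ converge vaguely on $\CC\setminus\{0\}$ to a measure $\mu\ne0$. The function $U_\gamma(\alpha)$ is upper semicontinuous, and it is $O(\min(|\alpha|,1/|\alpha|))$ near $0$ and $\infty$. Hence
\[
\limsup L^{-1}\sum_jU_\gamma(\alpha_j)\le\int U_\gamma\,d\mu,
\]
with the limiting $\gamma$ on the right.

In case (a), $U_1\le0$, with equality only for $\alpha>0$. If the integral vanished, all but $o(L)$ of the $\alpha_j$ in our run would have argument $o(1)$. Then $|\sum e^{ijy}|$, taken over the run, would be asymptotic to its length. This forces $Ly\to0$, which is excluded.

Now let $L|y|\to\infty$. Shifting $j$ by $d=o(L)$ shows that $\mu$ is invariant under rotation by any limit of $dy$. We can make this limit non-zero modulo $2\pi$: take $d=1$ if $y\not\to0$, and $d=\lfloor\pi/|y|\rfloor$ otherwise. So $\mu$ is invariant under a cyclic group of rotations of some order $m\ge2$. The average of $\log|1+\alpha|$ over this group is
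\[
\frac1m\log|1-(-\alpha)^m|\le\frac1m\log(1+|\alpha|^m)\le\frac1\gamma\log(1+|\alpha|^\gamma).
\]
Thus $\int U_\gamma\,d\mu\le0$. Equality requires $m=2$ and $\alpha^2<0$ for $\mu$-almost all $\alpha$. By the argument of case (a), applied to $\alpha_j^2$, this forces $L(\pi-|y|)\to0$.
\end{proof}

\section{Tur\'an's inequality at a saddle point}\label{sec:saddle}

We say that a critical point $\xi$ of an analytic function $\varphi$ has
\begin{itemize}
\item type 1 if $\xi$ is real and $\varphi''(\xi)>0$;
\item type 2 if $\xi$ is not real and $\re\varphi''(\xi)>0$;
\item type 3 if $\xi$ is real, $\varphi''(\xi)=0$ and $\varphi'''(\xi)>0$.
\end{itemize}
The local models are the Gaussian function, the cosine and the Airy function. Type 3 is the classical case of coalescing saddle points \cite{CFU}. All three models satisfy $u'^2>uu''$, and this is the reason for the next lemma.

\begin{lemma}\label{lem:saddle}
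Let $\Lambda\to\infty$, and let $\Gamma$ be a fixed vertical segment, symmetric about the real axis and directed upwards. Let $F$ and $\theta$ be entire functions, depending on $\Lambda$ and real on $\RR$, with $\theta(v)\to v$ locally uniformly. Assume the following.
\begin{enumerate}
\item[(a)] On $\Gamma$, $|F|^{1/\Lambda}$ converges uniformly to a function whose maximum $e^m$ is attained only at $\xi$ and $\bar\xi$.
\item[(b)] On a fixed neighbourhood of $\xi$ we have $F=e^{\Lambda\varphi_\Lambda}$ with $\varphi_\Lambda\to\varphi$ uniformly, where $\varphi_\Lambda$ is real on $\RR$ if $\xi$ is real. The point $\xi$ is a critical point of $\varphi$ of type 1, 2 or 3.
\end{enumerate}
Then the numbers $M_j=\frac1{2\pi i}\int_\Gamma\theta^jF\,dv$ $(j=0,1,2)$ satisfy
\[
|M_j|\le e^{\Lambda(m+o(1))},\qquad M_1^2-M_0M_2\ge e^{2\Lambda(m-o(1))}.
\]
For type 1, also $M_0\ge e^{\Lambda(m-o(1))}$ and $M_1=O(M_0)$.
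\end{lemma}

These conclusions are not affected if each $M_j$ is changed by $O(e^{\Lambda(m-c)})$. We call such errors \emph{negligible}.

\begin{proof}
The upper bound is clear. The part of $\Gamma$ outside small fixed discs about $\xi$ and $\bar\xi$ is negligible. Note that $M_1^2-M_0M_2$ does not change when a constant is added to $\theta$.

For types 1 and 2, $\varphi_\Lambda$ has a simple critical point $\xi_\Lambda\to\xi$. We move the path through it and apply Laplace's method. For type 1, put $A=F(\xi_\Lambda)/\sqrt{2\pi\Lambda\varphi''(\xi)}>0$. After subtracting $\theta(\xi_\Lambda)$ from $\theta$, we get
\[
M_0\sim A,\qquad M_1=o(A\Lambda^{-1/2}),\qquad M_2\sim-A/(\Lambda\varphi''(\xi)),
\]
and the claims follow. For type 2, $M_j=2\re(A\xi^j)+o(|A|)$ for some complex $A$ with $|A|=e^{\Lambda(m+o(1))}$. Hence $M_1^2-M_0M_2\sim4|A|^2(\im\xi)^2$.

For type 3, $\varphi_\Lambda''$ has a real zero $\xi_\Lambda\to\xi$. A real affine change of variable gives
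\[
\varphi_\Lambda=b-aw+\tfrac13w^3+O(w^4)\qquad(|w|\le\eta),
\]
with real $a\to0$, $b\to m$, and a small fixed $\eta$. We may normalise $\theta=w+O(w^2)$. On the arcs $|w|=\eta$, $\pi/3\le|\arg w|\le\pi/2$, we have $\re\varphi<m$. Away from the imaginary axis this is due to the cubic term. Near it, $\re\varphi$ increases towards its value on $\Gamma$, which is less than $m$. So, with negligible error, we may integrate from $\eta e^{-i\pi/3}$ to $\eta e^{i\pi/3}$. On the rays $\arg w=\pm\pi/3,\pi$ we have
\begin{equation}\label{eq:rays}
\re\varphi_\Lambda-b\le-c|w|^3\qquad(C|a|^{1/2}\le|w|\le\eta).
\end{equation}

If $\Lambda^{2/3}a\to x\in\RR$, put $w=\Lambda^{-1/3}u$. By dominated convergence, $M_1^2-M_0M_2$ is asymptotic to a positive constant times
\[
e^{2\Lambda b}\Lambda^{-4/3}\bigl(\mathrm{Ai}'(x)^2-x\,\mathrm{Ai}(x)^2\bigr)=e^{2\Lambda b}\Lambda^{-4/3}\int_x^\infty\mathrm{Ai}(u)^2\,du.
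\]
If $\Lambda^{2/3}a\to\pm\infty$, put $w=|a|^{1/2}u$. The new large parameter is $\Lambda|a|^{3/2}$, and the new phase tends locally uniformly to $u^3/3\mp u$. For the upper sign we use the path of steepest descent through $u=1$. For the lower sign we use the two such paths through $u=-i$ and $u=i$, joined at $w=-\eta$. For large $|u|$ we continue these paths along the rays, where \eqref{eq:rays} bounds the tails. The computation for type 1, respectively type 2, now applies. The rescaling introduces only factors $e^{o(\Lambda)}$.
\end{proof}

When $r$ is proportional to $k$, the following phase occurs.

\begin{lemma}\label{lem:spline}
Let $0<\beta<1$, $0\le\tau<1$ and $\psi(v)=\log\sinh v-\beta\log v-\tau v$. There is a line $\re v=a\ge0$ on which $\re\psi$ attains its maximum only at a critical point of type 1, 2 or 3 and at its conjugate.
\end{lemma}

\begin{proof}
On the line $v=a+iy$, the function $e^{2\re\psi}$ is proportional to $(\sinh^2a+\sin^2y)/(a^2+y^2)^\beta$. Its maxima therefore lie in $|y|\le\pi/2$. For $0<y<\pi/2$ we have
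\[
\frac{\partial(2\re\psi)}{\partial(y^2)}=\frac{Q-\beta}{a^2+y^2},\qquad
Q=\frac{\sin2y}{2y}\cdot\frac{a^2+y^2}{\sinh^2a+\sin^2y}.
\]
Both factors of $Q$ are positive. The first is at least $1-2y^2/3$, and the second is at least $a^2/\sinh^2a\ge1-a^2/3$. Hence $1-Q\le\frac23(a^2+y^2)$, and
\[
\frac{\partial\log Q}{\partial(y^2)}=-\sum_{j\ge1}\frac4{\pi^2j^2-4y^2}+\frac{1-Q}{a^2+y^2}<0.
\]
So $Q$ decreases strictly from $a^2/\sinh^2a$ to $0$. Define $a_*>0$ by $a_*^2/\sinh^2a_*=\beta$. For $a\ge a_*$ the only maximum is at $y=0$. For $a<a_*$ there are two non-degenerate maxima $\pm y(a)$, where $y(a)$ is continuous and tends to $0$ as $a\to a_*$.

Put $T(v)=\psi'(v)+\tau=\coth v-\beta/v$ and $\tau_*=T(a_*)$. Since $a^2T'(a)=\beta-a^2/\sinh^2a$, the function $T$ increases from $\tau_*$ to $1$ on $[a_*,\infty)$, with $T'(a_*)=0<T''(a_*)$. This gives type 1 for $\tau>\tau_*$ and type 3 for $\tau=\tau_*$. For $a<a_*$, the number $T(a+iy(a))$ is real, because $\partial_y\re\psi$ vanishes there. It equals $0$ at $a=0$, since $T$ is imaginary on the imaginary axis, and it tends to $\tau_*$ as $a\to a_*$. So it takes every value $\tau\in[0,\tau_*)$, which gives type 2.
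\end{proof}

\section{Differences below the critical order}\label{sec:below}

Let $r\le(1-\varepsilon)R(t)$, so that
\begin{equation}\label{eq:below}
r\log L\le(1-\varepsilon)E/2.
\end{equation}
We may assume that $r/\omega\to\rho$. By \eqref{eq:Rbound}, $\rho=0$ in regime (I) and $\rho<\frac12$ in regime (II). Put $x=t-r/2$. Then $x\le kn/2$ and $x=\bar t+O(r)$. The function
\[
I(z)=(1-e^{-z})^rG(e^{-z})e^{tz}=\bigl(2\sinh\tfrac z2\bigr)^rG(e^{-z})e^{xz}
\]
is entire and has period $2\pi i$. For a scale $h>0$, let
\[
M_j=\frac1{2\pi i}\int\Bigl(\frac{e^z-1}h\Bigr)^jI(z)e^{-z}\,\frac{dz}h,
\]
taken along any path from a point $s'-i\pi$ to $s'+i\pi$. By Cauchy's formula,
\begin{equation}\label{eq:M}
\Delta^rg(t)=h(M_0+hM_1),\qquad
\bigl(\Delta^rg(t)\bigr)^2-\Delta^rg(t-1)\Delta^rg(t+1)=h^4(M_1^2-M_0M_2).
\end{equation}
Our scales will satisfy $c/(L\sqrt\omega)\le h\le1/L$.

\subsection{The outer part of the path}\label{sec:outer}
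Let $s\ge0$, with $Ls$ tending to a point of $\Omega$, and put $J=G(e^{-s})e^{xs}L^{-r}$. All paths are symmetric about the real axis, and we describe their upper halves.

\emph{Regime (I).} For fixed $\delta>0$, go vertically from $s+i\delta/L$ to $s+i(\log L)/L$, then horizontally to $\re z=s/2$, and then vertically to $s/2+i\pi$. On the first two pieces,
\[
|2\sinh(z/2)|^r\le(CL^{-1}\log L)^r=L^{-r}e^{o(\omega)}
\]
by \eqref{eq:Rbound}. Since $K(s)+xs\ge0$, Lemma~\ref{lem:balanced} gives $|I|\le Je^{-c\omega}$ there. On the third piece it gives $|I|\le\exp(\frac12(K(s)+xs)+o(\omega))$. This is also at most $Je^{-c\omega}$, by \eqref{eq:below} and because $K(s)+xs\ge E-O(1)$. Powers of $h$ are $e^{o(\omega)}$. So this path contributes $O(Je^{-c\omega})$ to each $M_j$.

\emph{Regime (II).} We stay on the line $z=s+iy$. Here $J=(L/k)^kL^{-r}e^{O(k)}$. By Lemma~\ref{lem:wide} and \eqref{eq:below},
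\[
|I|\le C^kJ(1+L|z|)^{r-k}\quad(|y|\le1/k),\qquad
|I|\le C^ke^{E/2}\le Je^{-\varepsilon E/3}\quad(1/k\le|y|\le\pi).
\]
Recall that $r\le k/2$ and $k+\log L=o(E)$. Hence, for each $A>0$, there is a fixed $Y$ such that the range $L|y|\ge Y$ contributes $O(Je^{-Ak})$. In the range $L|y|\le Y$, with $\zeta=Lz$, formula \eqref{eq:factor} gives
\begin{equation}\label{eq:modulus}
|I/J|^{1/k}\longrightarrow\text{const}\cdot\Bigl|\zeta^\rho e^\zeta\int_0^\lambda e^{-v\zeta}\,dv\Bigr|
\end{equation}
uniformly, except near $\zeta=0$ when $\rho=0$. If $\rho=0$, the right-hand side has a strict maximum, equal to $1$, at the real point of the line. In that case the whole range $L|y|\ge\delta$ contributes $O(Je^{-c\omega})$, as in regime (I).

\subsection{Proof of Theorem~\ref{thm:main}(i)}

\emph{Case 1: $\rho>0$ or $\zeta_0>0$.} Take $h=1/L$. We apply Lemma~\ref{lem:saddle} with $\Lambda=\omega$, $F(\zeta)=I(h\zeta)e^{-h\zeta}/J$ and $\theta(\zeta)=(e^{h\zeta}-1)/h$. Up to a constant, the limiting phase is
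\[
\varphi(\zeta)=f(\zeta)+\rho\log\zeta+\zeta.
\]
If $\rho=0$, we use the line through $\zeta_0$, which is a critical point of type 1. If $\rho>0$ and $\lambda=\infty$, then $\varphi=\zeta-(1-\rho)\log\zeta$, and we use the line through $1-\rho$, again of type 1. If $\rho>0$ and $\lambda<\infty$, then up to a constant $\varphi(\zeta)=\psi(\lambda\zeta/2)$ with $\beta=1-\rho$ and $\tau=1-2/\lambda$, and Lemma~\ref{lem:spline} supplies the line.

For $\rho=0$, let $\Gamma$ be the part $|\im\zeta|\le\delta$ of the line, with $\delta$ small. For $\rho>0$, let it be the part $|\im\zeta|\le Y$, with $Y$ large. The hypotheses of Lemma~\ref{lem:saddle} hold by Lemma~\ref{lem:limit}, \eqref{eq:factor} and \eqref{eq:modulus}. The rest of the path is negligible by Section~\ref{sec:outer}. Now \eqref{eq:M} gives \eqref{eq:turan}. For type 1 it also gives $\Delta^rg(t)>0$.

\emph{Case 2: $\rho=0$ and $\zeta_0=0$.} Now $\lambda<\infty$. Put
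\[
\sigma^2=K''(0)\asymp\omega L^2,\qquad X=\frac{kn/2-x}\sigma\ge0,\qquad\Lambda=1+r+X^2,\qquad h=\frac{\sqrt\Lambda}\sigma.
\]
Then $\Lambda=o(\omega)$ and $Lh\to0$. We have $K'(0)=-kn/2$, and Lemma~\ref{lem:limit} gives $K''(z)=\sigma^2(1+O(L|z|))$ for small $L|z|$. So, locally uniformly in $v$,
\[
F(v):=\frac{I(hv)e^{-hv}}{Bh^r}=v^r\exp\bigl(\tfrac12\Lambda v^2-X\sqrt\Lambda\,v+o(\Lambda)\bigr).
\]
On a fixed line $\re v=v_0\ge0$, for $Lh|\im v|\le\delta$ with $\delta$ small, we also have
\[
|F(v)|\le C^\Lambda|v|^re^{-\Lambda(\im v)^2/4}.
\]
Beyond this range we use Section~\ref{sec:outer} with $s=hv_0$. Here $J/(Bh^r)=e^{O(\Lambda)}(Lh)^{-r}=e^{o(\omega)}$, because $1\le(Lh)^{-2}\le C\omega/(r+1)$ and $r=o(\omega)$. So the outer part contributes $O(e^{-c\omega})$ to $M_j/(Bh^r)$.

Suppose that $\Lambda$ is bounded. We may assume that $r$ is constant and $X\to X_0$. By dominated convergence,
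\[
\frac{\Lambda^{(r+j+1)/2}M_j}{Bh^r}\longrightarrow\frac1{2\pi i}\int_{-i\infty}^{i\infty}u^{r+j}e^{u^2/2-X_0u}\,du=\frac{e^{-X_0^2/2}}{\sqrt{2\pi}}\,H_{r+j}(X_0),
\]
where $H_j$ is the monic Hermite polynomial for the weight $e^{-X^2/2}$. The classical identity $H_{r+1}^2-H_rH_{r+2}=r!\sum_{j=0}^rH_j^2/j!$ now gives \eqref{eq:turan}.

Suppose that $\Lambda\to\infty$. We may assume that $r/\Lambda\to a$ and $X/\sqrt\Lambda\to b$, so that $a+b^2=1$. The limiting phase is $\varphi(v)=v^2/2-bv+a\log v$, and its critical points solve $v^2-bv+a=0$. On the line $v=v_0+iy$, the function $e^{\re\varphi}$ is proportional to $e^{-y^2/2}(v_0^2+y^2)^{a/2}$. It is maximal only where $y^2=\max(0,a-v_0^2)$. If $b^2\ge4a$, let $v_0$ be the larger root. Then $v_0\ge\sqrt a$, and $v_0$ has type 1 or 3. If $b^2<4a$, let $v_0=b/2$. The two roots then have modulus $\sqrt a$, so they are the maxima, and they have type 2. Lemma~\ref{lem:saddle}, applied to a long segment of this line, gives \eqref{eq:turan}.

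\emph{Positivity.} Take $r=0$ in the above, with $\bar t$ in place of $t$. Only type 1 and the case of bounded $\Lambda$ occur, so the first formula in \eqref{eq:M} yields
\begin{equation}\label{eq:entropy}
\log g(\bar t)\sim E.
\end{equation}
Hence $g(t)\le B^{1-\varepsilon}$ implies $E\le(1-\varepsilon+o(1))\log B$. This excludes Case 2, and also regime (II) with $\lambda<\infty$, since $E\sim K(0)=\log B$ in both. All remaining cases have type 1, so $\Delta^rg(t)>0$.\qed

\subsection{Counting sign changes}

\begin{lemma}\label{lem:mono}
As $k,t\to\infty$, we have $R(t)\to\infty$ and $\max_{4\le u\le t}R(u)\sim R(t)$.
\end{lemma}

\begin{proof}
We may assume that $t\le kn/2$. By \eqref{eq:entropy} and Lemma~\ref{lem:limit},
\[
R(t)\asymp\frac{\sqrt t}{\log t}\ \text{ in regime (I)},\qquad R(t)\sim\frac k2\cdot\frac{\log(L/k)}{\log L}\ \text{ in regime (II)}.
\]
In regime (II) this implies $k/\log k=o(R(t))$. So $R(t)\to\infty$ in both regimes.

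Now let $u\le t$. If $u$ is bounded, so is $R(u)$. If $u\ge ct$, then $g(u)\le g(t)$ and $\log L(u)\sim\log L(t)$. It remains to treat $u\to\infty$ with $u=o(t)$. If $u$ is in regime (I), then $u=O(k^2)$, and the formulas give $R(u)=o(R(t))$. If $u$ is in regime (II), then so is $t$, and we use that $\log(L/k)/\log L$ increases with $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bell}(i)]
Take $C_\varepsilon$ to be a large integer. Then $t_0$ exists and $t_0\le kn/2$. If $t_0>C_\varepsilon$, then $R(t_0-1)\le(1-\varepsilon/2)R^*$. Since $L(t)\le n$, this gives
\[
g(t_0)\le kg(t_0-1)\le kB^{1-\varepsilon/2}\le B^{1-\varepsilon/4}.
\]
If $t_0=C_\varepsilon$, the same bound follows from $g(t_0)\le p(k)$ and $B\ge2^k$. Let $j\le r$ and $T_j=[t_0,\,kn+j-t_0]$. By Lemma~\ref{lem:mono}, Theorem~\ref{thm:main}(i) with $\varepsilon/4$, and \eqref{eq:sym}, the sequence $\Delta^jg$ satisfies \eqref{eq:turan} throughout $T_j$. It is positive at the left end of $T_j$ and has sign $(-1)^j$ at the right end.

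Let $S_j$ be its number of sign changes on $T_j$. Clearly $S_0=0$. Suppose that $S_j=j<r$. By \eqref{eq:turan}, $\Delta^jg$ is negative at each weak local minimum in $T_j$ and positive at each weak local maximum. Successive sign changes of $\Delta^{j+1}g$ give such maxima and minima alternately, so $S_{j+1}\le j+1$.

Conversely, choose $t_0=u_0<u_1<\dots<u_j$ in $T_j$ such that $\Delta^jg(u_i)$ has sign $(-1)^i$. Then $\Delta^{j+1}g$ takes the sign $(-1)^i$ somewhere in $(u_{i-1},u_i]$. Together with its signs at the ends of $T_{j+1}$, this gives $S_{j+1}\ge j+1$.
\end{proof}

\section{Differences above the critical order}\label{sec:above}

Put $r_1(t)=\lceil(1+\varepsilon/2)\max_{4\le u\le t}R(u)\rceil$, which is non-decreasing in $t$. We first prove the conclusion of Theorem~\ref{thm:main}(ii) for $r=r_1(t)$. By Lemma~\ref{lem:mono} and \eqref{eq:entropy},
\begin{equation}\label{eq:above}
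r\log L\sim(1+\varepsilon/2)E/2.
\end{equation}
In particular, $r=O(\omega/\log L)$ in regime (I) and $r\le k$ in regime (II). With $x=t-r/2$ as before,
\begin{equation}\label{eq:minus}
(-1)^t\Delta^rg(t)=\frac1{2\pi i}\int G(-e^{-z})\bigl(2\cosh\tfrac z2\bigr)^re^{xz}\,dz.
\end{equation}

\subsection{The saddle point near $q=-1$}
Let $\chi=1$ if $kn$ is odd and $\chi=0$ otherwise. The forced zero is the case $\chi=1$, $x=kn/2$, which we exclude. Write $G(-e^{-z})=z^\chi e^{K_-(z)}$. The identity
\[
1-(-e^{-z})^j=(1-e^{-2jz})^{1/2}\tanh(jz/2)^{(-1)^j/2}\qquad(z>0)
\]
gives
\[
K_-(z)=\tfrac12K(2z)+\tfrac12\sum_{j=1}^k\bigl((-1)^{n+j}V_{n+j}(z)-(-1)^jV_j(z)\bigr),\qquad V_j(z)=\log\frac{\tanh(jz/2)}z.
\]
At $z=1/L$ the numbers $V_j$ are monotone in $j$ and $O(\log L)$, so the alternating sum is $O(\log L)$. If $2Lz$ lies in a compact subset of $\Omega$, the numbers $V_j'(z)=(jz/\sinh jz-1)/z$, $j\le N$, have size and total variation $O(L)$. So the derivative of the alternating sum is $O(L)$. Hence, locally uniformly for $2\zeta\in\Omega$,
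\begin{equation}\label{eq:Kminus}
K_-(\zeta/L)=\tfrac12K(2\zeta/L)+\ell+O(1),
\end{equation}
where $\ell=O(\log L)$ does not depend on $\zeta$.

By the symmetry of $G$, the function $K_-(z)+knz/2$ is even near $0$, so $K_-'(0)=-kn/2\le-x$. By \eqref{eq:Kminus} and Lemma~\ref{lem:limit}, there is therefore $s\ge0$ with $K_-'(s)=-x$ and $Ls\to\zeta_0/2$. Moreover,
\[
\sigma^2:=K_-''(s)\asymp\omega L^2,\qquad J:=2^rL^{-\chi}e^{K_-(s)+xs}=e^{E/2+o(E)}.
\]

\subsection{The outer part of the path}
Fix a small $\delta>0$. We claim that the path in \eqref{eq:minus} can be chosen so that its part beyond $s\pm i\delta/L$ contributes
\begin{equation}\label{eq:outer}
O(Je^{-c\omega}/L),
\end{equation}
even if the integrand is replaced by its modulus times $1+\sigma|z|$.

In regime (I), go vertically up to $\im z=\pi-(\log L)/L$, then horizontally to $\re z=2s$, and then up to $2s+i\pi$. We apply Lemma~\ref{lem:balanced} with $2s$ in place of $s$ and with $y=\im z-\pi$. On the first piece, case (b) with $\gamma=2$ bounds the integrand by $e^{E/2-c\omega}$. On the other two pieces, $|G(-e^{-z})e^{xz}|\le e^{E+o(\omega)}$ and $|2\cosh(z/2)|^r\le L^{-r}e^{o(\omega)}$. By \eqref{eq:above}, the integrand is again at most $e^{E/2-c\omega}$.

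In regime (II), stay on the line $z=s+iy$. We have
\[
J=G(-e^{-1/L})e^{O(k)}\ge C^{-k}(L/k)^{\lfloor k/2\rfloor}.
\]
Also $|2\cosh(z/2)|^r\le(2\cosh(s/2))^r\sim2^r$. For $\delta\le L|y|\le Y$ and $\zeta=Lz$, taking limits factor by factor gives
\[
\bigl|G(-e^{-z})/G(-e^{-1/L})\bigr|^{1/k}\longrightarrow\text{const}\cdot\Bigl|\int_0^{2\lambda}e^{-v\zeta}\,dv\Bigr|^{1/2}.
\]
This is strictly smaller than the corresponding value at $\zeta_0/2$. By \eqref{eq:Kminus}, the integrand is thus at most $Je^{-ck}$ in this range. For the remaining ranges, Lemma~\ref{lem:wide} bounds the integrand as follows:
\begin{align*}
&C^kJ(L|y|)^{-\lfloor k/2\rfloor}&&\text{for }Y/L\le|y|\le1/k,\\
&C^ke^{E/3}&&\text{for }1/k\le|y|\le\pi-1/k,\\
&C^ke^EL^{-r}&&\text{for }\pi-1/k\le|y|\le\pi.
\end{align*}
In the last line we used $r\le k$. The first bound suffices when $Y$ is large. The other two are at most $Je^{-cE}$ by \eqref{eq:above}, which suffices because $\log L=o(E)$. This proves \eqref{eq:outer}.

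\subsection{Proof of Theorems~\ref{thm:main}(ii) and~\ref{thm:bell}(ii)}
On the remaining segment put $z=s+iu/\sigma$. There $\cosh(z/2)^r\to1$ uniformly. The function $K_-(z)-K_-(s)+ixu/\sigma$ tends to $-u^2/2$, and its real part is at most $-u^2/4$. Hence \eqref{eq:minus} equals
\[
\frac J{\sigma\sqrt{2\pi}}\bigl(1+o(1)\bigr)\quad(\chi=0),\qquad\qquad
\frac{JL}{\sigma^2\sqrt{2\pi}}\bigl(\sigma s+o(1+\sigma s)\bigr)\quad(\chi=1).
\]
This proves positivity unless $\chi=1$ and $\sigma s\to0$.

In that case $\nu=kn/2-x>0$ satisfies $\nu\sim\sigma^2s=o(\sigma)$. We integrate along $z=iy$, where the estimates above remain valid. The function $G(-e^{-iy})e^{ikny/2}$ is odd, so the remaining factor $e^{-i\nu y}$ may be replaced by $-i\sin\nu y$. Since $|\sin\nu y|\le\nu|y|$, the outer part is $O(\nu Je^{-c\omega}/(\sigma L))$. The inner part is asymptotic to
\[
\frac{JL}{2\pi}\int_{-\infty}^\infty\nu y^2e^{-\sigma^2y^2/2}\,dy\asymp\frac{\nu J}{\sigma L\omega},
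\]
which is positive and dominates. This settles the case $r=r_1(t)$ for all $k,t\ge t_1$, where $t_1$ depends only on $\varepsilon$.

Let $k\ge t_1$. Then $g(u)=p(u)$ for $u\le t_1$. Since $\log p(u)\sim\pi\sqrt{2u/3}$, we have
\[
r_1(t_1)\ge(1+\varepsilon/3)\,\pi\sqrt{2t_1/3}\big/\log t_1
\]
if $t_1$ is large. By Theorem~\ref{thm:odlyzko}, after increasing $t_1$ if necessary, $n_0(r)>t_1$ for all $r\ge r_1(t_1)$. So $(-1)^u\Delta^rg(u)>0$ for these $r$ and all $0\le u\le t_1$.

We now prove the conclusion for all $t_1\le t\le(kn+r)/2$ with $r\ge r_1(t)$, by induction on $r$. We may assume that $t>t_1$ and $r>r_1(t)$. We have
\[
(-1)^t\Delta^rg(t)=(-1)^t\Delta^{r-1}g(t)+(-1)^{t-1}\Delta^{r-1}g(t-1),
\]
and the second term is positive by induction. If $t<(kn+r)/2$, the first term is non-negative by induction. If $t=(kn+r)/2$, then by \eqref{eq:sym} the first term is $(-1)^r$ times the second. This completes the induction.

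By Lemma~\ref{lem:mono}, $r_1(t)\le(1+\varepsilon)R(t)$ for large $k$ and $t$, and $\max_tr_1(t)\le(1+\varepsilon)R^*$ for large $k$. Both statements follow.\qed

\section{Quotients by many $q$-integers}\label{sec:quot}

\begin{proof}[Proof of Theorem~\ref{thm:quot}]
We keep $\rho$ and $I(z)$ from Section~\ref{sec:below}. The cyclotomic polynomial $\Phi_{a_i}$ divides $G$, so $a_i$ divides some $b_i\in(n,n+k]$. Put $W(z)=-\sum_i\log[a_i]_{e^{-z}}$. If $Lz$ lies in a compact subset of $\Omega$, each term has derivative
\[
\frac1{e^z-1}-\frac{a_i}{e^{a_iz}-1}=O(L).
\]
By Montel's theorem we may assume that $\omega^{-1}(W(\zeta/L)-W(1/L))$ converges on $\Omega$ to a function $w$. We have $w'\ge0$ on the real axis, and $w=0$ in regime (I). Up to a constant, the limiting phase of $P(e^{-z})e^{tz}$ is $\varphi(\zeta)=f(\zeta)+w(\zeta)+\zeta$.

In regime (II), write $P=G\,\Pi/\prod_i[b_i]_q$, where $\Pi=\prod_i[b_i]_q/[a_i]_q$ has non-negative coefficients. Then, up to a constant,
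\[
\varphi(\zeta)=(1-\rho)f(\zeta)+f_\Pi(\zeta)+\zeta,
\]
where $f_\Pi$ is the limiting phase of $\Pi$. The function $f_\Pi$ is convex and non-increasing on the real axis, and $\re f_\Pi(\eta+iy)\le f_\Pi(\eta)$. Consequently, for each $\delta>0$,
\begin{equation}\label{eq:gap}
\re\varphi(\eta+iy)\le\varphi(\eta)-c\qquad(|y|\ge\delta),
\end{equation}
with $c$ independent of $\eta$ in any bounded range of positive values.

In both regimes $\varphi''>0$ on $\Omega\cap\RR$, and $\varphi'>0$ for large $\zeta$. If $\lambda=\infty$, then $\varphi'(0+)=-\infty$. If $\lambda<\infty$, then $\varphi'(0)=\lim(t-D/2)/t\le0$, because $P$ is reciprocal. So $\varphi$ has a critical point $\xi\ge0$ of type 1 in $\Omega$. Let $\Gamma=\{\xi+iy:|y|\le\delta\}$, with $\delta$ small.

We join the ends of $\Gamma$ horizontally to a line $\re\zeta=\eta>0$, and we then follow the path of Section~\ref{sec:outer} with $s=\eta/L$. If $\xi>0$, we take $\eta=\xi$. If $\xi=0$, we take $\eta=1/\log L$ in regime (I), and a small fixed $\eta$ in regime (II). The horizontal pieces are negligible by continuity. In regime (II), every bounded part of the range $|\im\zeta|\ge\delta$ is negligible by \eqref{eq:gap}.

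On the rest of the path $\re z\ge s/2$, so $|1-e^{-a_iz}|\ge\frac12(1-e^{-a_is})$. Therefore
\[
|P(e^{-z})e^{tz}|\le(3/\eta)^r\,e^{W(s)}L^r\,|I(z)|.
\]
The bounds of Section~\ref{sec:outer} thus apply with $J$ replaced by $(3/\eta)^rP(e^{-s})e^{ts}$. In regime (I), the extra factor $(3/\eta)^r$ is $e^{o(\omega)}$. In regime (II) it is at most $C^k$, and we absorb it by choosing $A$ large. So the rest of the path is negligible. The theorem follows from Lemma~\ref{lem:saddle} for type 1, with $\Lambda=\omega$ and $h=1/L$, and from the analogue of \eqref{eq:M} for $P$.
\end{proof}

\begin{corollary}\label{cor:GK}
There is an absolute constant $k_0$ such that the following holds for $n\ge k\ge k_0$ and $a,b>k$.
\begin{enumerate}
\item If $G(q)/[a]_q$ is a polynomial, then its coefficients increase weakly from $q^1$ to the middle.
\item If $G(q)/([a]_q[b]_q)$ is a polynomial, of degree $D$, then its coefficients at $q^1$ and $q^{D-1}$ are $-1$, and all others are non-negative.
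\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:quot} and Lemma~\ref{lem:mono}, there is an absolute constant $t_1$ such that, for large $k$, the coefficients of either quotient are positive and log-concave from degree $t_1$ to the middle. By reciprocity they increase there. For $t\le t_1\le k$ the coefficients are $\Delta p(t)$ and $\Delta^2p(t)$, respectively. It remains to use $\Delta^2p(1)=-1$ and $\Delta^2p(t)\ge0$ for $t\ne1$ \cite[Proposition 3.1]{MY}.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} leaves a window of relative width $o(1)$ around the critical order. For the partition function, Theorem~\ref{thm:odlyzko} shows that the change from alternation to positivity happens at a single point.

\begin{problem}
Let $k$ and $r$ be large, with $r\le(1-\varepsilon)R^*$. Is there a single index below which $\Delta^rg$ alternates and above which it is non-negative up to $t_0$?
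\end{problem}

The order $R(t)$ is sharp for differences. We do not know whether it is sharp for quotients, since polynomiality restricts the integers $a_i$ severely.

\begin{problem}
How large can $r$ be if every polynomial quotient of $\qbin{n+k}{k}$ by $r$ $q$-integers is to have a positive middle coefficient?
\end{problem}

\end{document}
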